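\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Dual bases of multi-Schur functions]{Free fermions and dual bases of arbitrary multi-Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{\mathbb{Z}}
\def\FF{\mathcal{F}}
\def\ket#1{\vert #1 \rangle}
\def\bra#1{\langle #1 \vert}
\def\zet#1{\vert #1\vert}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bt{{\bf t}}
\def\bA{{\bf A}}
\def\bB{{\bf B}}

\begin{document}

\begin{abstract}
Iwao proved an orthonormality theorem for the refined bases of the fermionic Fock space, and left open the transition matrix between two general multi-Schur bases.
We prove orthonormality with no hypothesis on the alphabets, which may even be chosen independently for every box of the quadrant.
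The dual vectors are products of free fermions indexed by columns, and every transition coefficient is a single multi-Schur determinant.
We classify the bases whose dual vectors can also be written row by row.
We give explicit formulas for the Hall duals of all multi-Schur functions, and a necessary and sufficient condition for them to lie in the completed ring of symmetric functions.
We also prove the analogue of the main theorem for multi-Schur Pfaffians.
\end{abstract}

\maketitle

\section{Introduction}

The boson-fermion correspondence identifies the standard basis of the Fock space with the Schur functions, and the vacuum expectation value with the Hall inner product \cite{MJD}.
To expand symmetric functions in a deformation of the Schur basis, it is therefore enough to find the dual basis of a deformed family of fermionic vectors.

Lascoux's multi-Schur functions \cite{Las} are the Jacobi-Trudi determinants in which each row has its own alphabet $x^{(i)}/y^{(i)}$.
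In \cite{Iwao}, Iwao attached to such data a basis $\ket{\lambda}_{\bx/\by}$ of the Fock space.
His main theorem gives the dual basis when the data are \emph{refined}, that is, when $x^{(i)}=(t_1,\dots,t_{i-1})$ and $y^{(i)}=\emptyset$.
He raised the problem of finding the transition matrix between two general bases \cite[\S 3.2]{Iwao}.
His dual vectors do not extend in the obvious way.
If $x^{(1)}=\emptyset$ and $x^{(2)}=(x_1,x_2)$, then the natural candidate for the vector dual to $\ket{\emptyset}_{\bx}$ takes the value $-x_1x_2$ on $\ket{1,1}_{\bx}$.

The refined case corresponds to the duality between refined Grothendieck functions and their duals (see \cite[Remark 3.9]{CP}).
Hwang-Jang-Kim-Song-Song \cite{HJKSS} extended this duality to refined canonical Grothendieck functions, which have one parameter for each row and one for each column.
Iwao-Motegi-Scrimshaw \cite[\S 3]{IMS} proved the corresponding orthonormality theorem in the Fock space.
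In another direction, Molev \cite{Mol} found the duals of the double Schur functions.
Functions with whole matrices of parameters appear in the recent work of Adilzhan-Yeliussizov \cite{AY}, whose subject is ribbon decomposition determinants.

In this paper we solve the problem for all alphabets.
We allow an arbitrary alphabet $A_{i,a}$ in every box $(i,a)$ of the quadrant, and we call $\bA=(A_{i,a})$ an \emph{array}.
Each box carries the fermion $u_{i,a}=e^{H(A_{i,a})}\psi_{a-i}e^{-H(A_{i,a})}$.
Our main theorem (Theorem \ref{thm:main}) states that
\begin{equation}\label{eq:intro}
(-1)^{\zet{\mu}}\bra{c}\,u_{\mu'_c+1,c}\cdots u_{\mu'_1+1,1}\cdot
u_{1,\lambda_1}\cdots u_{r,\lambda_r}\,\ket{-r}=\delta_{\lambda,\mu}
\end{equation}
for all partitions $\lambda,\mu$ in an $r\times c$ rectangle.
The ket uses the last box in each \emph{row} of $\lambda$, while the bra uses the first box below each \emph{column} of $\mu$.
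As a consequence, each entry of the transition matrix between any two such bases is one multi-Schur determinant (Theorem \ref{thm:transition}).

The passage from rows to columns is necessary.
We prove that the dual vectors can be written row by row, as in \cite{Iwao,HJKSS,IMS}, if and only if
\[
u_{i+1,a+1}=u_{i,a}+t_{i,a}u_{i+1,a}
\]
for some scalars $t_{i,a}$ (Theorem \ref{thm:row}).
The canonical Grothendieck functions have $t_{i,a}=\beta_i-\alpha_a$.
Among multi-Schur bases, only the refined ones satisfy the condition, up to adding one alphabet to all rows.

Theorem \ref{thm:dual} gives the Hall dual of every multi-Schur function as a determinant.
It also shows that this dual lies in the completed ring $\widehat{\Lambda}(X)$ used in \cite{Iwao} if and only if $y^{(1)}$ cancels against a part of $x^{(1)}$.
The table lists some arrays and the places where their dual bases are found.
\begin{center}
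\small
\begin{tabular}{c|c|c}
$A_{i,a}$ & Symmetric functions & Dual basis\\\hline\hline
$(t_1,\dots,t_{i-1})$ & Refined dual Grothendieck & \cite{CP,Iwao}\\\hline
$(\beta_1,\dots,\beta_{i-1})/(\alpha_1,\dots,\alpha_{a-1})$ & Refined dual canonical & \cite{HJKSS,IMS}\\\hline
$(x_1,\dots,x_{f_i})$ & Flagged Schur & Corollary \ref{cor:flag}\\\hline
$x^{(i)}/y^{(i)}$ & Multi-Schur & Theorem \ref{thm:dual}\\\hline
Arbitrary & Determinants \eqref{eq:JT} & Theorem \ref{thm:main}
\end{tabular}
\end{center}

Describing a Fock vector by its holes is classical, and it is used in \cite{IMS} to obtain formulas for conjugate shapes.
Our new observation is that, for every array, the boxes in \eqref{eq:intro} force a repeated fermion whenever $\mu\subsetneq\lambda$.
Vanishing through a repeated factor is familiar from Lov\'asz's exterior algebra proof of the two families theorem \cite{Lov}.

Section \ref{sec:2} fixes notation and introduces arrays.
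Section \ref{sec:3} contains the main theorem, the transition matrix and the classification.
Dual symmetric functions are studied in Section \ref{sec:4}, and skew shapes in Section \ref{sec:5}.
Section \ref{sec:6} treats neutral fermions.

\section{Free-fermionic presentations}\label{sec:2}

\subsection{Wick's theorem}

We use the conventions of \cite{Iwao}; see \cite{MJD} for background.
Let $k$ be a field of characteristic $0$.
The free fermions $\psi_n,\psi^\ast_n$ $(n\in\ZZ)$ satisfy
\[
[\psi_m,\psi_n]_+=[\psi^\ast_m,\psi^\ast_n]_+=0,\qquad [\psi_m,\psi^\ast_n]_+=\delta_{m,n}
\]
and act on the Fock space $\FF$.
The shifted vacuum vectors $\ket{m}$ $(m\in\ZZ)$ satisfy
\[
\psi_m\ket{m}=\ket{m+1},\qquad \psi_n\ket{m}=0\ \ (n<m),\qquad \psi^\ast_n\ket{m}=0\ \ (n\geq m).
\]
Their transposes are denoted by $\bra{m}$, and $\langle m\vert m\rangle=1$.
For a partition $\lambda$ and $r\geq\ell(\lambda)$, put
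$\ket{\lambda}=\psi_{\lambda_1-1}\cdots\psi_{\lambda_r-r}\ket{-r}$.
These vectors form an orthonormal basis of a subspace $\FF^0$.
Let $\FF^0_{r,c}$ be the span of the $\ket{\lambda}$ with $\lambda$ inside the rectangle $(c^r)$.
It is also the span of all $\psi_{n_1}\cdots\psi_{n_r}\ket{-r}$ with $n_1,\dots,n_r<c$.

Let $V$ be the space of formal sums $v=\sum_{n\leq N}c_n\psi_n$, and write $[\psi_n]v=c_n$.
If $c_N\neq0$, we say that $v$ has \emph{degree} $N$; it is \emph{monic} if $c_N=1$.
The elements of $V$ act on $\FF$, since each vector is killed by $\psi_n$ for $n\ll0$.
They anticommute, and in particular $v^2=0$.

Let $\nu'$ be the conjugate of $\nu$.
If $\nu\subset(c^r)$, then the numbers
\begin{equation}\label{eq:holes}
\nu_i-i\quad(1\leq i\leq r)\qquad\mbox{and}\qquad a-1-\nu'_a\quad(1\leq a\leq c)
\end{equation}
together run once through $-r,\dots,c-1$ \cite[I.(1.7)]{Mac}.
We need two forms of Wick's theorem.

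\begin{lemma}\label{lem:wick}
Let $v_1,v_2,\dots\in V$.
For $n_1>\dots>n_p\geq-r$ and $\nu\subset(c^r)$, we have
\begin{align}
\bra{-r}\psi^\ast_{n_p}\cdots\psi^\ast_{n_1}v_1\cdots v_p\ket{-r}
&=\det\big([\psi_{n_j}]v_i\big)_{1\leq i,j\leq p},\label{eq:wick1}\\
\bra{c}v_c\cdots v_1\ket{\nu}
&=(-1)^{\zet{\nu}}\det\big([\psi_{b-1-\nu'_b}]v_a\big)_{1\leq a,b\leq c}.\label{eq:wick2}
\end{align}
\end{lemma}
\begin{proof}
Both sides of each equation are multilinear and alternating, so we may assume that each $v_i$ is a single $\psi_n$.
Then \eqref{eq:wick1} is clear.
By \eqref{eq:holes}, both sides of \eqref{eq:wick2} vanish unless the indices are the numbers $a-1-\nu'_a$.
Finally,
$\psi_{c-1-\nu'_c}\cdots\psi_{-\nu'_1}\ket{\nu}=(-1)^{\zet{\nu}}\ket{c}$,
because $a-1-\nu'_a<\nu_i-i$ holds exactly when $(i,a)$ is a box of $\nu$.
\end{proof}

\subsection{Alphabets and the boson-fermion correspondence}

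By an \emph{alphabet} $A$ we mean a power series
$\Omega_A(z)=\sum_{m\geq0}h_m(A)z^m\in1+zk[[z]]$.
We put $h_m(A)=0$ for $m<0$.
Two finite tuples $x,y$ of elements of $k$ define the alphabet $x/y$ with
\[
\Omega_{x/y}(z)=\frac{\prod_j(1-y_jz)}{\prod_j(1-x_jz)}.
\]
Alphabets are written additively: $\Omega_{A\pm B}=\Omega_A\Omega_B^{\pm1}$ and $\Omega_0=1$.
Thus $-(x/y)=y/x$.
Let $\Lambda(X)$ be the $k$-algebra of symmetric functions in $X=(X_1,X_2,\dots)$.
For $f\in\Lambda(X)$, we define $f(A)$ by the substitution $h_m\mapsto h_m(A)$.
For example, $e_m(A)=(-1)^mh_m(-A)$.

Let $H(A)=\sum_{n>0}p_n(A)a_n/n$, where $a_n=\sum_{i\in\ZZ}\psi_i\psi^\ast_{i+n}$.
These operators commute with each other, $e^{H(A)}\ket{m}=\ket{m}$, and
\[
\psi_n^A:=e^{H(A)}\psi_ne^{-H(A)}=\sum_{m\geq0}h_m(A)\psi_{n-m}.
\]
Every monic element of $V$ of degree $n$ equals $\psi_n^A$ for a unique $A$.
The boson-fermion correspondence is the isomorphism $\FF^0\to\Lambda(X)$, $\ket{v}\mapsto\bra{0}e^{H(X)}\ket{v}$.
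It sends $\ket{\lambda}$ to $s_\lambda(X)$, and it turns $e^{H(A)}$ into $f(X)\mapsto f(X+A)$.

For any $\gamma\in\ZZ^p$, the \emph{multi-Schur function} \cite[\S1.4]{Las} is
\[
S_\gamma(A_1,\dots,A_p)=\det\big(h_{\gamma_i-i+j}(A_i)\big)_{1\leq i,j\leq p}.
\]

\subsection{Arrays}

An \emph{array} is a family $\bA=(A_{i,a})_{i,a\geq1}$ of alphabets.
We put $A_{i,0}=0$ and
\[
u_{i,a}=\psi_{a-i}^{A_{i,a}},\qquad
\ket{\lambda}_{\bA}=u_{1,\lambda_1}u_{2,\lambda_2}\cdots u_{r,\lambda_r}\ket{-r}\qquad(r\geq\ell(\lambda)).
\]
This vector is independent of $r$, and it lies in $\FF^0_{r,c}$ if $\lambda\subset(c^r)$.
By \eqref{eq:wick1}, the corresponding symmetric function is
\begin{equation}\label{eq:JT}
s_\lambda(X)_{\bA}:=\bra{0}e^{H(X)}\ket{\lambda}_{\bA}
=S_\lambda(X+A_{1,\lambda_1},\dots,X+A_{r,\lambda_r}).
\end{equation}

\begin{example}[Multi-Schur functions]
We call $\bA$ \emph{row-constant} if $A_{i,a}=A_i$ for all $a\geq1$.
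For $A_i=x^{(i)}/y^{(i)}$, we obtain the vectors $\ket{\lambda}_{\bx/\by}$ and the functions $s_\lambda(X)_{\bx/\by}$ of \cite{Iwao}.
The refined tuple $[\bt]$ is the case $A_i=(t_1,\dots,t_{i-1})$.
\end{example}

\begin{example}[Canonical Grothendieck functions]\label{ex:canonical}
For $A_{i,a}=(\beta_1,\dots,\beta_{i-1})/(\alpha_1,\dots,\alpha_{a-1})$, formula \eqref{eq:JT} is the Jacobi-Trudi formula of \cite{HJKSS} for the refined dual canonical Grothendieck function $g_\lambda(X;\alpha,\beta)$.
\end{example}

\section{Generalized Schur expansion}\label{sec:3}

\subsection{Dual vectors and orthonormality}

Fix an array $\bA$.

\begin{defi}
For a partition $\mu$, the linear form ${}_{\bA}\bra{\mu}$ on $\FF^0$ is given by
\begin{equation}\label{eq:bra}
{}_{\bA}\langle\mu\vert v\rangle=(-1)^{\zet{\mu}}\bra{c}\,u_{\mu'_c+1,c}\cdots u_{\mu'_2+1,2}\,u_{\mu'_1+1,1}\ket{v},
\end{equation}
where $r$ and $c$ are so large that $\mu\subset(c^r)$ and $\ket{v}\in\FF^0_{r,c}$.
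\end{defi}

This does not depend on $c$.
Indeed, all the factors in \eqref{eq:bra} have degree less than $c$, so their product sends $\ket{v}$ to a multiple of $\ket{c}$.
Increasing $c$ by one adds the factor $u_{1,c+1}$, and $u_{1,c+1}\ket{c}=\ket{c+1}$.

\begin{lemma}\label{lem:tri}
For $\lambda,\mu,\nu\subset(c^r)$, we have
\begin{align}
\langle\nu\vert\lambda\rangle_{\bA}
&=\det\big(h_{\lambda_i-\nu_j-i+j}(A_{i,\lambda_i})\big)_{1\leq i,j\leq r},\label{eq:M}\\
{}_{\bA}\langle\mu\vert\nu\rangle
&=(-1)^{\zet{\nu}-\zet{\mu}}\det\big(h_{\nu'_b-\mu'_a+a-b}(A_{\mu'_a+1,a})\big)_{1\leq a,b\leq c}.\label{eq:N}
\end{align}
The first vanishes unless $\nu\subset\lambda$, and equals $1$ for $\nu=\lambda$.
The second vanishes unless $\mu\subset\nu$, and equals $1$ for $\nu=\mu$.
In particular, $\{\ket{\lambda}_{\bA}\}_\lambda$ is a basis of $\FF^0$.
\end{lemma}
\begin{proof}
The formulas follow from Lemma \ref{lem:wick}.
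If $\nu_p>\lambda_p$, then the entries of \eqref{eq:M} with $i\geq p\geq j$ are zero, so the determinant vanishes.
If $\nu=\lambda$, the matrix is unitriangular.
The same argument applies to \eqref{eq:N}, with $(\nu',\mu')$ in place of $(\lambda,\nu)$.
\end{proof}

\begin{thm}[Orthonormality for arbitrary arrays]\label{thm:main}
For every array $\bA$ and all partitions $\lambda,\mu$, we have
\[
{}_{\bA}\langle\mu\vert\lambda\rangle_{\bA}=\delta_{\lambda,\mu}.
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:tri},
\[
{}_{\bA}\langle\mu\vert\lambda\rangle_{\bA}=\sum_{\mu\subset\nu\subset\lambda}{}_{\bA}\langle\mu\vert\nu\rangle\,\langle\nu\vert\lambda\rangle_{\bA}.
\]
This is $0$ if $\mu\not\subset\lambda$, and $1$ if $\mu=\lambda$.

Suppose that $\mu\subsetneq\lambda$.
Let $i$ be the first index with $\mu_i<\lambda_i$, and put $a=\lambda_i$.
For $j<i$ we have $\mu_j=\lambda_j\geq a$, while $\mu_i<a$.
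Hence $\mu'_a=i-1$.
The fermion $u_{i,a}$ therefore occurs twice in the left-hand side of \eqref{eq:intro}, once as $u_{\mu'_a+1,a}$ and once as $u_{i,\lambda_i}$.
All the factors anticommute and $u_{i,a}^2=0$, so the product is zero.
\end{proof}

\begin{rem}[Dependence on other parts]
The alphabet $A_{i,a}$ may also be allowed to depend on the first $i-1$ parts of the partition, that is, of $\lambda$ in the ket and of $\mu$ in the bra.
The proof is unchanged, because $\lambda$ and $\mu$ agree above the row $i$ chosen there.

Dependence on later parts cannot be allowed.
In the standard basis, replace only $\ket{2,2}$ by
\[
(\psi_1+\psi_{-1})(\psi_0+\psi_{-2})\ket{-2}=\ket{2,2}+\ket{2,0}-\ket{1,1}+\ket{\emptyset}.
\]
The form dual to $\ket{\emptyset}$ is then $\bra{\emptyset}-\bra{2,2}$.
Its values $\pi_\nu$ on the vectors $\ket{\nu}$ violate the Pl\"ucker relation $\pi_\emptyset\pi_{22}-\pi_1\pi_{21}+\pi_2\pi_{11}=0$.
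Hence it is not of the form $\bra{c}v_c\cdots v_1$.
\end{rem}

\subsection{The transition matrix}

The next theorem answers the question in \cite[\S3.2]{Iwao}.

\begin{thm}\label{thm:transition}
Let $\bA$ and $\bB$ be any two arrays, and let $\lambda\subset(c^r)$.
Then $s_\lambda(X)_{\bA}=\sum_{\mu\subset\lambda}C_\lambda^\mu\, s_\mu(X)_{\bB}$, where
\begin{equation}\label{eq:C}
\begin{split}
C_\lambda^\mu=(-1)^{\zet{\mu}}
S_{(-\mu'_c,\dots,-\mu'_1,\lambda_1,\dots,\lambda_r)}
\big(&B_{\mu'_c+1,c},\dots,B_{\mu'_1+1,1},\\
&A_{1,\lambda_1},\dots,A_{r,\lambda_r}\big).
\end{split}
\end{equation}
\end{thm}
\begin{proof}
By Theorem \ref{thm:main}, the coefficient is ${}_{\bB}\langle\mu\vert\lambda\rangle_{\bA}$.
It vanishes unless $\mu\subset\lambda$, by Lemma \ref{lem:tri}.
Let $\gamma\in\ZZ^{c+r}$ be the index in \eqref{eq:C}, and let $D_1,\dots,D_{c+r}$ be the alphabets listed there.
By definition,
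\[
{}_{\bB}\langle\mu\vert\lambda\rangle_{\bA}=(-1)^{\zet{\mu}}\bra{c}v_1\cdots v_{c+r}\ket{-r},
\qquad v_i=\psi^{D_i}_{\gamma_i-i+c}.
\]
Since $\bra{c}=\bra{-r}\psi^\ast_{-r}\cdots\psi^\ast_{c-1}$ and $[\psi_{c-j}]v_i=h_{\gamma_i-i+j}(D_i)$, the formula follows from \eqref{eq:wick1}.
\end{proof}

\begin{example}
For row-constant arrays, $\lambda=(1,1)$ and $\mu=(1)$, we get
\[
C^{(1)}_{(1,1)}=-\det\begin{pmatrix}0&1&h_1(B_2)\\1&h_1(A_1)&h_2(A_1)\\0&1&h_1(A_2)\end{pmatrix}=h_1(A_2)-h_1(B_2).
\]
\end{example}

\subsection{Row presentations}

The dual vectors of \cite{Iwao,IMS} are products of one factor for each row, and the $j$-th factor depends only on $\mu_j$.
We determine when this is possible.

Let $V_r$ be the quotient of $V$ by the elements of degree less than $-r$.
It has the basis $\psi_n$ $(n\geq-r)$, and $v_1\cdots v_r\ket{-r}$ depends only on the classes of the $v_i$ in $V_r$.
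A linear form on $V_r$ is a formal sum $w=\sum_{n\geq-r}d_n\psi^\ast_n$, with $w(v)=\sum_nd_n[\psi_n]v$.
We say that $w$ \emph{starts with} $\psi_m^\ast$ if $d_m=1$ and $d_n=0$ for $n<m$.
For $\ell(\mu)\leq r$, we say that $(w_1,\dots,w_r)$ \emph{presents} ${}_{\bA}\bra{\mu}$ if
\[
{}_{\bA}\bra{\mu}v_1\cdots v_r\ket{-r}=\det\big(w_j(v_i)\big)_{1\leq i,j\leq r}\qquad\mbox{for all }v_1,\dots,v_r\in V_r.
\]
By \eqref{eq:wick1}, this means that ${}_{\bA}\bra{\mu}$ agrees with $\bra{-r}w_r\cdots w_1$ on these vectors.
Let $K_\mu\subset V_r$ be the span of the $u_{\mu'_a+1,a}$ $(a\geq1)$.

\begin{lemma}\label{lem:present}
\begin{enumerate}
\item If each $w_j$ starts with $\psi^\ast_{\mu_j-j}$ and vanishes on $K_\mu$, then $(w_1,\dots,w_r)$ presents ${}_{\bA}\bra{\mu}$.
\item If $(w_1,\dots,w_r)$ presents ${}_{\bA}\bra{\mu}$, then each $w_j$ is nonzero and vanishes on $K_\mu$.
\end{enumerate}
\end{lemma}
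\begin{proof}
The alternating form $D(v_1,\dots,v_r)={}_{\bA}\bra{\mu}v_1\cdots v_r\ket{-r}$ vanishes when some $v_i$ lies in $K_\mu$, because of a repeated factor in \eqref{eq:bra}.
It equals $1$ at $(\psi_{\mu_1-1},\dots,\psi_{\mu_r-r})$.
By \eqref{eq:holes}, these $r$ vectors and the generators of $K_\mu$ form a basis of $V_r$.
Hence the two properties characterize $D$.
In (1), the form $\det(w_j(v_i))$ has both of them.

In (2), the $w_j$ are linearly independent since $D\neq0$.
Choose $v_1,\dots,v_r$ with $w_j(v_i)=\delta_{i,j}$.
Replacing $v_j$ by $v\in K_\mu$ gives $w_j(v)=0$.
\end{proof}

\begin{thm}[Classification of row presentations]\label{thm:row}
The following conditions on an array $\bA$ are equivalent.
\begin{enumerate}
\item[(i)] For each $r$, there are linear forms $w_{j,b}$ on $V_r$ $(1\leq j\leq r,\ b\geq0)$ such that
\[
\bra{-r}w_{r,\mu_r}\cdots w_{1,\mu_1}\ket{\lambda}_{\bA}=\delta_{\lambda,\mu}\qquad\mbox{whenever }\ell(\lambda),\ell(\mu)\leq r.
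\]
\item[(ii)] There are $t_{i,a}\in k$ such that $u_{i+1,a+1}=u_{i,a}+t_{i,a}u_{i+1,a}$ for all $i,a\geq1$.
\end{enumerate}
In this case one can take for $w_{j,b}$ the unique form that starts with $\psi^\ast_{b-j}$ and kills $u_{j,a}$ for all $a>b$.
\end{thm}
\begin{proof}
The $\ket{\lambda}_{\bA}$ with $\ell(\lambda)\leq r$ span the same space as the vectors $v_1\cdots v_r\ket{-r}$.
By Theorem \ref{thm:main}, condition (i) therefore says that $(w_{1,\mu_1},\dots,w_{r,\mu_r})$ presents ${}_{\bA}\bra{\mu}$ for all $\mu$ with $\ell(\mu)\leq r$.

Assume (ii).
The forms $w_{j,b}$ in the last sentence of the theorem exist and are unique, because the $u_{j,a}$ $(a>b)$ are monic and their degrees run once through the integers greater than $b-j$.
By (ii), $u_{i,a}$ is a combination of $u_{i+1,a}$ and $u_{i+1,a+1}$.
Hence $w_{j,b}$ kills $u_{i,a}$ for all $i\leq j$ and $a>b$.
Now consider a generator $u_{\mu'_a+1,a}$ of $K_\mu$.
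If $a>\mu_j$, then $\mu'_a+1\leq j$, so $w_{j,\mu_j}$ kills it.
If $a\leq\mu_j$, then $\mu'_a\geq j$, so its degree is less than $\mu_j-j$, and again $w_{j,\mu_j}$ kills it.
Lemma \ref{lem:present}(1) gives (i).

Assume (i), and fix $i,a\geq1$.
Choose $t\in k$ so that the coefficient of $\psi_{a-i-1}$ in
\[
d=u_{i+1,a+1}-u_{i,a}-t\,u_{i+1,a}
\]
vanishes.
Suppose that $d\neq0$, and let $n\leq a-i-2$ be its degree.
Put $b=a-1$ and $r=b-n$, so that $r\geq i+1$ and $n\geq-r$.
Consider the form $w=w_{r,b}$ on $V_r$.
By Lemma \ref{lem:present}(2), it is nonzero and kills $K_\mu$ whenever $\ell(\mu)\leq r$ and $\mu_r=b$.

Taking $\mu=(b^r)$ shows that $w$ kills $u_{r+1,q}$ for $1\leq q\leq b$.
Taking $\mu=(q^{p-1},b^{r-p+1})$ shows that $w$ kills $u_{p,q}$ for $p\leq r$ and $q>b$.
In particular $w(d)=0$.
But the degrees of
\[
u_{r+1,1},\ \dots,\ u_{r+1,b},\ d,\ u_{r,b+1},\ u_{r,b+2},\ \dots
\]
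are $-r,\dots,n-1,n,n+1,\dots$, so these vectors form a basis of $V_r$.
Thus $w=0$, a contradiction.
Hence $d=0$, which is (ii).
\end{proof}

In terms of alphabets, condition (ii) reads
\begin{equation}\label{eq:rec}
\Omega_{A_{i+1,a+1}}(z)=\Omega_{A_{i,a}}(z)+t_{i,a}\,z\,\Omega_{A_{i+1,a}}(z).
\end{equation}
The first row of $\bA$, its first column and the scalars $t_{i,a}$ can be chosen freely, and they determine $\bA$.
Example \ref{ex:canonical} satisfies \eqref{eq:rec} with $t_{i,a}=\beta_i-\alpha_a$.
Arrays that are constant along diagonals, as for the double Schur functions, satisfy it with $t_{i,a}=0$.

\begin{cor}\label{cor:refined}
A row-constant array satisfies the conditions of Theorem \ref{thm:row} if and only if $A_i=A_1+(t_1,\dots,t_{i-1})$ for some $t_1,t_2,\dots\in k$.
In this case $w_{j,b}=\sum_{m\geq0}h_m(-A_j)\psi^\ast_{b-j+m}$.
\end{cor}
\begin{proof}
Equation \eqref{eq:rec} becomes $(1-t_{i,a}z)\Omega_{A_{i+1}}=\Omega_{A_i}$.
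The given form takes the value $h_{a-b}(A_j-A_j)=\delta_{a,b}$ on $u_{j,a}$ for $a\geq1$.
\end{proof}

For $A_1=0$ this recovers the main theorem of \cite{Iwao}.

\section{Dual symmetric functions}\label{sec:4}

\subsection{Determinantal formula and existence in $\widehat{\Lambda}(X)$}

Let $\widetilde{\Lambda}(X)$ be the ring of all formal sums $\sum_\nu c_\nu s_\nu(X)$.
The Hall inner product identifies it with the dual space of $\Lambda(X)$.
The completion $\widehat{\Lambda}(X)$ used in \cite{Iwao} is the subring of series that become polynomials whenever only finitely many variables are nonzero.
Equivalently, these series contain only finitely many $s_\nu$ of each length.

For any array $\bA$, define
\[
G_\mu(X)_{\bA}=\sum_{\nu\supset\mu}{}_{\bA}\langle\mu\vert\nu\rangle\,s_\nu(X)\in\widetilde{\Lambda}(X).
\]
The coefficients are the determinants \eqref{eq:N}.
Theorem \ref{thm:main} says that the unitriangular matrices \eqref{eq:M} and \eqref{eq:N} are inverse to each other.
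Together with the classical Cauchy identity, this gives:

\begin{cor}\label{cor:cauchy}
For every array, $\langle G_\mu(X)_{\bA},s_\lambda(X)_{\bA}\rangle=\delta_{\lambda,\mu}$ and
\[
\sum_\lambda s_\lambda(X)_{\bA}\,G_\lambda(Y)_{\bA}=\prod_{i,j}\frac{1}{1-X_iY_j}.
\]
\end{cor}

In the rest of this section, $\bA=(A_1,A_2,\dots)$ is row-constant, and we write $\Omega_i=\Omega_{A_i}$.

\begin{thm}\label{thm:dual}
We have
\[
G_\mu(X)_{\bA}=\prod_{n\geq1}\frac{1}{\Omega_1(X_n)}\cdot
\det\Big(\sum_{m\geq0}e_m(A_1-A_{\mu'_a+1})\,e_{\mu'_a-a+b+m}(X)\Big)_{1\leq a,b\leq\mu_1}.
\]
If $1/\Omega_1$ is a polynomial, then every $G_\mu(X)_{\bA}$ lies in $\widehat{\Lambda}(X)$.
Otherwise none does.
\end{thm}
\begin{proof}
First let $A_1=0$.
If $\nu_1>\mu_1$, take $c=\nu_1$ in \eqref{eq:N}.
The row $a=c$ consists of the entries $h_{\nu'_b+c-b}(0)=0$.
Hence only partitions $\nu$ with $\nu_1=\mu_1$ occur in $G_\mu(X)_{\bA}$.
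For $c=\mu_1$ and $\nu_1\leq c$, moving the sign in \eqref{eq:N} into the entries gives
\[
{}_{\bA}\langle\mu\vert\nu\rangle=\det\big(e_{(\nu'_b-b)-(\mu'_a-a)}(-A_{\mu'_a+1})\big)_{1\leq a,b\leq c}.
\]
Multiply by $s_\nu(X)=\det(e_{\nu'_b-b+l}(X))_{1\leq b,l\leq c}$ and sum over $\nu$.
The sequences $(\nu'_b-b)_b$ run through all strictly decreasing sequences of $c$ integers that are at least $-c$.
The Cauchy-Binet formula gives the result.

In general, let $\bA^0$ be the array $(A_i-A_1)_i$.
By \eqref{eq:JT}, $s_\lambda(X)_{\bA}=s_\lambda(X+A_1)_{\bA^0}$.
The adjoint of $f(X)\mapsto f(X+A)$ is multiplication by $\prod_n\Omega_A(X_n)$.
Corollary \ref{cor:cauchy} therefore gives
$G_\mu(X)_{\bA}=\prod_n\Omega_1(X_n)^{-1}\,G_\mu(X)_{\bA^0}$,
which proves the formula.

The determinant is a polynomial when only finitely many variables are nonzero.
So $G_\mu(X)_{\bA}\in\widehat{\Lambda}(X)$ if $1/\Omega_1$ is a polynomial.
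For the converse, let $\kappa=(\mu_1+m,\mu_2,\mu_3,\dots)$.
The only $\nu\subset\kappa$ that occurs in $G_\mu(X)_{\bA^0}$ is $\nu=\mu$.
Hence
\[
\langle G_\mu(X)_{\bA},s_\kappa(X)\rangle=\langle G_\mu(X)_{\bA^0},s_\kappa(X-A_1)\rangle=s_{\kappa/\mu}(-A_1)=h_m(-A_1).
\]
If $1/\Omega_1$ is not a polynomial, this is nonzero for infinitely many $\kappa$ of the same length.
\end{proof}

For $A_1=x^{(1)}/y^{(1)}$, the condition says that the nonzero entries of $y^{(1)}$ form a submultiset of $x^{(1)}$.
It does not involve the other rows.

\subsection{Bialternant formula}

Fix $\mu$ and put $m_j=\mu_j-j$.
Let $T_i$ be the operator on $k((z))$ that deletes all powers $z^m$ with $m>m_i$.
Define
\[
\varphi_j(z)=\frac{1}{\Omega_1}\,T_1\,\frac{\Omega_1}{\Omega_2}\,T_2\cdots T_{j-1}\,\frac{\Omega_{j-1}}{\Omega_j}\,z^{m_j},
\]
where each $T_i$ acts on everything to its right, and $\varphi_1=z^{m_1}/\Omega_1$.
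Nested truncations of a similar kind occur in the biorthogonalization of Matetski-Quastel-Remenik \cite{MQR} for the exclusion process.

\begin{prop}\label{prop:bialt}
For $n\geq\ell(\mu)$, we have
\[
G_\mu(X_1,\dots,X_n)_{\bA}=\frac{\det\big(X_i^n\varphi_j(X_i)\big)_{1\leq i,j\leq n}}{\prod_{i<j}(X_i-X_j)}.
\]
\end{prop}
\begin{proof}
The form $w_j=\sum_m([z^m]\varphi_j)\psi^\ast_m$ starts with $\psi^\ast_{m_j}$, and $w_j(\psi_m^{A_i})=[z^m]\Omega_i\varphi_j$.
Each generator of $K_\mu$ has the form $\psi_m^{A_i}$ with $m_i<m<m_{i-1}$, where $m_0=\infty$.
If $i>j$, then $m<m_j$, so $w_j$ kills it.
If $i\leq j$, then omitting $T_1,\dots,T_{i-1}$ does not change $[z^m]\Omega_i\varphi_j$, since $m<m_{i-1}<\dots<m_1$.
After this omission $\Omega_i\varphi_j$ lies in the image of $T_i$, so the coefficient is again zero.

By Lemma \ref{lem:present}(1), ${}_{\bA}\langle\mu\vert\nu\rangle=\det([z^{\nu_i-i}]\varphi_j)_{1\leq i,j\leq n}$ for $\ell(\nu)\leq n$.
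Now apply the Cauchy-Binet formula and the bialternant formula for $s_\nu$.
\end{proof}

For a refined tuple, the truncations delete nothing and $\varphi_j=z^{m_j}\prod_{l<j}(1-t_lz)$.
This is the known formula for refined Grothendieck polynomials (see \cite{HJKSS}).

\subsection{Duals of flagged Schur functions}

\begin{cor}\label{cor:flag}
Let $0\leq f_1\leq f_2\leq\cdots$ and $A_i=(x_1,\dots,x_{f_i})$.
Then
\[
G_\mu(X)_{\bA}=\sum_{\nu\supset\mu}(-1)^{\zet{\nu}-\zet{\mu}}\Big(\sum_Tx^T\Big)s_\nu(X).
\]
Here $T$ runs over the fillings of $\nu/\mu$ by positive integers that strictly decrease along rows, weakly decrease down columns, and are at most $f_i$ in row $i$.
\end{cor}
\begin{proof}
We use the flagged Jacobi-Trudi formula \cite[Theorem 3.5]{Wac}.
For $\rho\subset\kappa$ and $g_1\leq\dots\leq g_c$, it states that $\det(h_{\kappa_i-\rho_j-i+j}(x_1,\dots,x_{g_i}))_{1\leq i,j\leq c}$ is the generating function of the semistandard tableaux of shape $\kappa/\rho$ with entries at most $g_i$ in row $i$.
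(To allow $g_i=0$, add a smallest letter and set it to zero.)

Let $\nu\subset(c^r)$, and take
\[
\kappa_i=r-\mu'_{c+1-i},\qquad\rho_i=r-\nu'_{c+1-i},\qquad g_i=f_{\mu'_{c+1-i}+1}.
\]
We obtain the determinant in \eqref{eq:N} with its rows and columns reversed.
Transposing a tableau and rotating it by $180^\circ$ gives a filling of $\nu/\mu$ with the stated monotonicity, whose entries in column $a$ are at most $f_{\mu'_a+1}$.
The top box of column $a$ lies in row $\mu'_a+1$, and $f$ is weakly increasing.
So these column bounds are equivalent to the row bounds.
\end{proof}

For $f_i=i-1$, replacing each entry $e$ in row $i$ by $i-e$ gives Lenart's tableaux \cite{Len}.

\subsection{The functions $s_\mu(X)^{\bA}$}

Put
\[
s_\mu(X)^{\bA}=\sum_{\nu\supset\mu}\det\big(h_{\nu_j-\mu_i+i-j}(-A_i)\big)_{1\leq i,j\leq\ell(\nu)}\,s_\nu(X).
\]
For $A_i=x^{(i)}$, the terms with $\ell(\nu)\leq r$ form the $r$-truncated dual function of \cite[\S4.1]{Iwao}.
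So $s_\mu(X)^{\bA}$ extends the stable dual function $s_\mu(X)^{\bx}$, which is defined there under a finiteness assumption.
By Corollary \ref{cor:refined}, the family $s_\mu(X)^{\bA}$ equals $G_\mu(X)_{\bA}$ exactly when $A_i=A_1+(t_1,\dots,t_{i-1})$.
Its Hall dual is always as follows.

\begin{prop}
For every row-constant array,
\[
\Big\langle s_\mu(X)^{\bA},\ \det\big(e_{\lambda'_a-a+b}(X+A_{\lambda'_a})\big)_{1\leq a,b\leq\lambda_1}\Big\rangle=\delta_{\lambda,\mu}.
\]
\end{prop}
\begin{proof}
Define an array $\bB$ by $h_m(B_{i,a})=e_m(A_a)$.
Let $\omega$ be the isometry $s_\nu\mapsto s_{\nu'}$.
By \eqref{eq:JT}, the determinant in the statement is $\omega s_{\lambda'}(X)_{\bB}$.
By \eqref{eq:N} and $(-1)^me_m(A)=h_m(-A)$, we have $s_\mu(X)^{\bA}=\omega G_{\mu'}(X)_{\bB}$.
Apply Corollary \ref{cor:cauchy} to $\bB$.
\end{proof}

\section{Skew shapes}\label{sec:5}

For any two arrays, define
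\[
s_{\lambda/\mu}(X)_{\bA/\bB}={}_{\bB}\bra{\mu}e^{H(X)}\ket{\lambda}_{\bA}.
\]
For $\bB=[\bt]$, these are skew functions of \cite[\S5]{Iwao}, where the branching formula is proved in that case.

\begin{thm}
For any arrays $\bA$ and $\bB$, we have
\[
s_\lambda(X,Y)_{\bA}=\sum_{\mu\subset\lambda}s_{\lambda/\mu}(X)_{\bA/\bB}\,s_\mu(Y)_{\bB}.
\]
Moreover, $s_{\lambda/\mu}(X)_{\bA/\bB}$ is given by \eqref{eq:C} with each $A_{i,\lambda_i}$ replaced by $X+A_{i,\lambda_i}$.
\end{thm}
\begin{proof}
Let $X+\bA$ be the array $(X+A_{i,a})$, over the fraction field of $\Lambda(X)$.
Then $e^{H(X)}\ket{\lambda}_{\bA}=\ket{\lambda}_{X+\bA}$ and $s_\lambda(X,Y)_{\bA}=s_\lambda(Y)_{X+\bA}$.
Apply Theorem \ref{thm:transition} to $X+\bA$ and $\bB$.
\end{proof}

\section{Multi-Schur Pfaffians}\label{sec:6}

Dual bases for particular deformations of neutral fermions are constructed in \cite{IwaoQ,BIIY}.
We show that Theorem \ref{thm:main} has an analogue for every array.

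Let $\Gamma\subset\Lambda(X)$ be the span of Schur's functions $Q_\lambda$, with $\lambda$ strict.
We use the following facts \cite{Jing}, \cite[III.8]{Mac}.
There are operators $\phi_n$ $(n\in\ZZ)$ on $\Gamma$ with
\[
[\phi_m,\phi_n]_+=2(-1)^m\delta_{m+n,0},\qquad\phi_0\cdot1=1,\qquad\phi_n\cdot1=0\quad(n<0),
\]
and $Q_\lambda=\phi_{\lambda_1}\cdots\phi_{\lambda_\ell}\cdot1$.
Put $\phi_n^A=\sum_{m\geq0}h_m(A)\phi_{n-m}$.
For $\gamma\in\ZZ^p$, the function
$Q_\gamma(X;A_1,\dots,A_p):=\phi^{A_1}_{\gamma_1}\cdots\phi^{A_p}_{\gamma_p}\cdot1$
is the coefficient of $z^\gamma$ in
\[
\prod_{i<j}\frac{1-z_j/z_i}{1+z_j/z_i}\ \prod_i\Big(\Omega_{A_i}(z_i)\prod_n\frac{1+X_nz_i}{1-X_nz_i}\Big).
\]
It is a multi-Schur Pfaffian in the sense of Kazarian (see \cite[\S4]{IM}).

Given an array $\bA$, in this section we write $u_{i,n}=\phi_n^{A_{i,n}}$ and
\[
Q_\lambda(X)_{\bA}=u_{1,\lambda_1}\cdots u_{\ell,\lambda_\ell}\cdot1,\qquad\ell=\ell(\lambda).
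\]
Let $\Gamma_N$ be the span of the $Q_\lambda$ with $\lambda_1\leq N$.
It is stable under $\phi_n$ for $\zet{n}\leq N$, and it is killed by $\phi_n$ for $n<-N$.
Moreover, $\Gamma_N=\Gamma_{N-1}\oplus\phi_N\Gamma_{N-1}$.
For $f\in\Gamma_N$, let $\tau_N(f)$ be the coefficient of $Q_{(N,\dots,2,1)}$ in $f$.

Let $\mu$ be strict with $\mu_1\leq N$.
Let $n_1<\dots<n_s$ be the elements of $\{1,\dots,N\}$ that are not parts of $\mu$, and put
\[
i_l=1+\#\{j\mid\mu_j>n_l\},\qquad\varepsilon=(-1)^{\sum_l(N-n_l)}.
\]

\begin{thm}\label{thm:neutral}
For all strict partitions $\lambda,\mu$ with $\lambda_1,\mu_1\leq N$, we have
\[
\varepsilon\,\tau_N\big(u_{i_1,n_1}\cdots u_{i_s,n_s}\,Q_\lambda(X)_{\bA}\big)=\delta_{\lambda,\mu}.
\]
\end{thm}
\begin{proof}
We use induction on $N$, for all arrays at once.
The case $N=0$ is trivial.
The argument of $\tau_N$ has the form $E\,u_{1,N}^{\,e}\,g$.
Here $E$ is the product of the $u_{i_l,n_l}$ with $n_l<N$, and $g\in\Gamma_{N-1}$ is the product of the $u_{i,\lambda_i}$ with $\lambda_i<N$, applied to $1$.
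The exponent $e\in\{0,1,2\}$ has a contribution $1$ if $N$ is not a part of $\mu$, and a contribution $1$ if $N$ is a part of $\lambda$.

If $N$ is a part of exactly one of $\lambda$ and $\mu$, then $e=0$ or $e=2$.
Since $u_{1,N}^2$ acts on $\Gamma_N$ as a scalar, the argument lies in $\Gamma_{N-1}$, and $\tau_N$ vanishes on it.

Otherwise $e=1$.
Let $s'$ be the number of factors of $E$.
Each of them preserves $\Gamma_{N-1}$, and its anticommutator with $\phi_N$ is a scalar.
Hence
\[
E\,u_{1,N}\,g\equiv(-1)^{s'}\phi_NEg\pmod{\Gamma_{N-1}},
\]
and so $\tau_N(Eu_{1,N}g)=(-1)^{s'}\tau_{N-1}(Eg)$.
The factor $(-1)^{s'}$ turns $\varepsilon$ into the corresponding sign for $N-1$.
If $N$ is a part of neither partition, we have reached the statement for $N-1$.
If it is a part of both, we have reached the statement for $N-1$ with $\lambda_1$, $\mu_1$ and the first row of $\bA$ deleted.
\end{proof}

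\begin{cor}
The $Q_\lambda(X)_{\bA}$ with $\lambda_1\leq N$ form a basis of $\Gamma_N$.
For a second array $\bB$, the coefficient of $Q_\mu(X)_{\bB}$ in $Q_\lambda(X)_{\bA}$ is the single Pfaffian
\[
\frac{(-1)^{N(N+1)/2}\,\varepsilon}{2^N}\;
Q_\gamma\big(0;\underbrace{0,\dots,0}_{N},B_{i_1,n_1},\dots,B_{i_s,n_s},A_{1,\lambda_1},\dots,A_{\ell,\lambda_\ell}\big),
\]
where $\gamma=(-1,\dots,-N,n_1,\dots,n_s,\lambda_1,\dots,\lambda_\ell)$.
\end{cor}
\begin{proof}
Theorem \ref{thm:neutral} shows that these $2^N$ functions are linearly independent, and $\dim\Gamma_N=2^N$.
For $g,g'\in\Gamma_{N-1}$, we have $\phi_{-N}(\phi_Ng+g')=2(-1)^Ng$.
Hence $\phi_{-1}\cdots\phi_{-N}f$ is the constant $2^N(-1)^{N(N+1)/2}\tau_N(f)$ for $f\in\Gamma_N$.
Now apply to $Q_\lambda(X)_{\bA}$ the linear form that Theorem \ref{thm:neutral} attaches to $\bB$ and $\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY}
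A.~Adilzhan and D.~Yeliussizov,
\emph{Flagged Grothendieck enumerators and ribbon decomposition determinants},
arXiv:2611.14298.

\bibitem{BIIY}
K.~Brahma, T.~Ikeda, S.~Iwao and Y.~Yang,
\emph{Neutral-Fermion constructions of factorial $gp$- and $gq$-functions},
arXiv:2603.20865.

\bibitem{CP}
M.~Chan and N.~Pflueger,
\emph{Combinatorial relations on skew Schur and skew stable Grothendieck polynomials},
Algebr. Comb. \textbf{4} (2021), 175--188.

\bibitem{HJKSS}
B.-H.~Hwang, J.~Jang, J.~S.~Kim, M.~Song and U-K.~Song,
\emph{Refined canonical stable Grothendieck polynomials and their duals, Part 1},
arXiv:2104.04251.

\bibitem{IM}
T.~Ikeda and T.~Matsumura,
\emph{Pfaffian sum formula for the symplectic Grassmannians},
arXiv:1401.3073.

\bibitem{Iwao}
S.~Iwao,
\emph{Free fermions and Schur expansions of multi-Schur functions},
arXiv:2105.02604.

\bibitem{IwaoQ}
S.~Iwao,
\emph{Generating functions of dual $K$-theoretic $P$- and $Q$-functions and boson-fermion correspondence},
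arXiv:2301.12741.

\bibitem{IMS}
S.~Iwao, K.~Motegi and T.~Scrimshaw,
\emph{Free fermions and canonical Grothendieck polynomials},
arXiv:2211.05002.

\bibitem{Jing}
N.~Jing,
\emph{Vertex operators, symmetric functions, and the spin group $\Gamma_n$},
J. Algebra \textbf{138} (1991), 340--398.

\bibitem{Las}
A.~Lascoux,
\emph{Symmetric functions and combinatorial operators on polynomials},
CBMS Regional Conference Series in Mathematics 99, Amer. Math. Soc., 2003.

\bibitem{Len}
C.~Lenart,
\emph{Combinatorial aspects of the $K$-theory of Grassmannians},
Ann. Comb. \textbf{4} (2000), 67--82.

\bibitem{Lov}
L.~Lov\'asz,
\emph{Flats in matroids and geometric graphs},
in: Combinatorial surveys, Academic Press, 1977, 45--86.

\bibitem{Mac}
I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{MQR}
K.~Matetski, J.~Quastel and D.~Remenik,
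\emph{The KPZ fixed point},
Acta Math. \textbf{227} (2021), 115--203.

\bibitem{MJD}
T.~Miwa, M.~Jimbo and E.~Date,
\emph{Solitons: differential equations, symmetries and infinite dimensional algebras},
Cambridge University Press, 2000.

\bibitem{Mol}
A.~I.~Molev,
\emph{Comultiplication rules for the double Schur functions and Cauchy identities},
Electron. J. Combin. \textbf{16} (2009), R13.

\bibitem{Wac}
M.~L.~Wachs,
\emph{Flagged Schur functions, Schubert polynomials, and symmetrizing operators},
J. Combin. Theory Ser. A \textbf{40} (1985), 276--289.

\end{thebibliography}

\end{document}
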